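# Beyond symmetric circuits: unconditional results on the Constant Degree Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Constant Degree Hypothesis (CDH) predicts that AND needs exponentially long programs over every finite extension of a $q$-group by a nilpotent group. We do not settle CDH. We prove three unconditional results.

1. Over every such group, AND needs programs of length $n^{1+\Omega(1)}$, with no restriction on the program.
2. The randomized polynomial-time algorithms for equations and identities that CDH would give exist unconditionally when the nilpotent quotient has class two.
3. CDH holds, for every modulus, for circuits invariant under rotations inside blocks of constant size.

## 1. Introduction

A *program* of length $L$ over a finite group $G$ is a sequence of $L$ instructions. Each reads one Boolean input and accordingly outputs one of two elements of $G$. The program accepts if the ordered product lies in a given set. Call $G$ *$q$-by-nilpotent*, for a prime $q$, if it has a normal $q$-subgroup with nilpotent quotient.

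Barrington, Straubing and Thérien [2] conjectured that programs for $\mathrm{AND}_n$ over these groups have length $2^{\Omega(n)}$. In circuit form, CDH says that $\mathrm{MOD}_q\circ\mathrm{MOD}_m\circ\mathrm{AND}_d$ circuits for $\mathrm{AND}_n$ have size $2^{\Omega(n)}$, for fixed $q,m,d$. We write the output gate first. Each $\mathrm{MOD}_m$ gate tests whether a multilinear *gate polynomial* of degree at most $d$ over $\mathbb Z_m$ takes a value in a given set.

### Previous results

CDH is open [18]. It holds for $d=1$, which corresponds to abelian quotients [2]. Grolmusz and Tardos [8] proved superpolynomial bounds when the middle gates have fan-in $o(n^2/\log n)$. Grolmusz [7] treated gate polynomials computable with few multiplications. Kawałek and Weiß [12] proved CDH for fully symmetric circuits with $m$ prime, and Pago [13] proved bounds for symmetric modular circuits of larger depth. For the analogous problem over $\mathbb C$ with $m=d=2$, Sinha and Lovitz [14] proved that $\Omega(n^2/\log n)$ terms are needed.

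For unrestricted programs over a general $q$-by-nilpotent group, the best bound for AND that I know of is $\Omega(n\log\log n)$, due to Cai and Lipton [5] and Barrington and Straubing [3]. The fan-in bound of [8] does not help here, since a program of linear length can produce polynomials with $\Theta(n^2)$ monomials.

The main application of CDH concerns words $w$ in variables, their inverses, and constants from $G$. The problem $\mathrm{PolSat}(G)$ asks whether $w=1$ has a solution. The problem $\mathrm{PolEqv}(G)$ asks whether $w=1$ holds identically. Földvári and Horváth [6] put PolSat in P for semidirect products of a $q$-group by an abelian group, and PolEqv in P for semidirect products of a nilpotent group by an abelian group. For general nilpotent quotients, the randomized algorithms of Idziak, Kawałek, Krzaczkowski and Weiß [11] assume CDH.

### New results

**Theorem 1.** For every finite $q$-by-nilpotent group $G$ there is $\varepsilon>0$ such that every program over $G$ for $\mathrm{AND}_n$ has length $\Omega(n^{1+\varepsilon})$.

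The same bound follows for Majority and every nonconstant threshold function, since each restricts to AND or OR on at least $n/2$ inputs.

Write $\gamma_3(G)=[[G,G],G]$.

**Theorem 2.** Let $G$ be a finite group.

1. If $\gamma_3(G)$ has prime-power order, then $\mathrm{PolSat}(G)\in\mathrm{RP}$.
2. If $\gamma_3(G)$ is nilpotent, then $\mathrm{PolEqv}(G)\in\mathrm{coRP}$.

This covers, for example, the groups $S_3\wr C_2$ and $C_3^2\rtimes Q_8$ of order 72. Their commutator subgroups are not nilpotent, so [6] does not apply. Theorem 2 also gives a dichotomy that needs no CDH (Corollary 9).

**Theorem 3.** Let $B$ be a positive multiple of $m\cdot d!$, and split $n=rB$ inputs into $r$ blocks of size $B$. Let $C_B^r$ act by rotating the blocks independently. If this group permutes the gate polynomials of a $\mathrm{MOD}_q\circ\mathrm{MOD}_m\circ\mathrm{AND}_d$ circuit for $\mathrm{AND}_n$, then the circuit has at least $2^{r/(q-1)}$ middle gates.

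For constant $d$, this extends the bound of [12] to every modulus $m$. It also replaces the symmetric group, of order $n!$, by an abelian group of order $B^{n/B}$.

## 2. Expanding a product

Let $G$ be $q$-by-nilpotent. Its Sylow $q$-subgroup $Q$ is normal. By Schur–Zassenhaus, $G=Q\rtimes N$ with $N$ nilpotent of order prime to $q$. Let $\pi:G\to N$ be the projection.

The kernel $J$ of $\mathbb F_q[G]\to\mathbb F_q[N]$ is generated by the augmentation ideal of the normal $q$-subgroup $Q$, so it is nilpotent. Fix $e\ge1$ with $J^{e+1}=0$. The following is a form of the polynomial representation of programs from [2].

**Lemma 4.** Fix $h\in G$. The $\mathbb F_q$-valued indicator of $g_1\cdots g_k=h$ is a sum of terms $\Phi_T$, indexed by the sets $T\subseteq[k]$ with $|T|\le e$. The term $\Phi_T$ is an explicit function of

$$
g_j\quad(j\in T)
\qquad\text{and}\qquad
\pi(g_1\cdots g_j)\quad(j\in T\cup\{k\}).
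$$

*Proof.* In $\mathbb F_q[G]$, write $g_j=\pi(g_j)+(g_j-\pi(g_j))$ and expand the product. Let $T$ record the positions where the second summand is chosen. That summand lies in $J$, so the terms with $|T|>e$ vanish.

In a remaining term, the product of the factors strictly between consecutive $j,j'\in T$ is

$$
\pi(g_1\cdots g_j)^{-1}\,\pi(g_1\cdots g_{j'})\,\pi(g_{j'})^{-1}.
$$

The initial and final stretches are recovered in the same way. Let $\Phi_T$ be the coefficient of $h$ in this term. ∎

## 3. Proof of Theorem 1

We cut the program into segments, so that each term of Lemma 4 is built from low-degree phases and a function that ignores half of the inputs. We then make the phases affine on a subcube, and cancel each term along a direction that it ignores.

### 3.1 Making polynomials affine

Fix $m\ge2$. Let $\rho_d(r)$ be the least $n$ such that any $r$ polynomials of degree at most $d$ over $\mathbb Z_m$ in $n$ variables, all vanishing at $0$, have a common nonzero root in $\{0,1\}^n$.

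Given disjoint nonempty sets of variables $U_1,\dots,U_D$, the associated *block substitution* sets all variables in $U_j$ equal to a new Boolean variable $y_j$, and all other variables to $0$. It sends only $y=0$ to $x=0$.

**Lemma 5.**

(a) $\rho_1(r)\le rm\ln m+1$.

(b) Let $d\ge2$, and let $P_1,\dots,P_K$ have degree at most $d$. Let $X_1,\dots,X_D$ be disjoint sets of variables, each of size at least $\rho_{d-1}(KD^{d-1})$. Then there are nonempty sets $U_j\subseteq X_j$ whose block substitution makes every $P_i$ affine.

(c) For fixed $m$ and $d$, the function $\rho_d(r)$ is bounded by a polynomial in $r$.

Part (a) is the classical argument of van Emde Boas and Kruyswijk; see [1]. The successive choice of blocks in (b) is in the style of Tardos and Barrington [15].

*Proof.* (a) Suppose $r$ linear forms have no common nonzero Boolean root, and put $\zeta=e^{2\pi i/m}$. Then the indicator $\delta_0$ of the point $0$ is an average of $m^r$ functions of the form $\zeta^{b\cdot x}$.

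For uniformly random $a\in\mathbb Z_m^n$, put $w(x)=\prod_i(-\zeta^{-a_i})^{x_i}$. Then

$$
\sum_{x\in\{0,1\}^n}w(x)\zeta^{b\cdot x}=\prod_i(1-\zeta^{b_i-a_i}),
$$

which is nonzero with probability $(1-1/m)^n$. On the other hand, $\sum_xw(x)\delta_0(x)=1$ for every $a$. The union bound gives $m^r(1-1/m)^n\ge1$, so $n\le rm\ln m$.

(b) Suppose $U_1,\dots,U_{j-1}$ have been chosen. Substitute $y_l$ on $U_l$ for $l<j$, keep the variables $u$ of $X_j$, and set all other variables to $0$. Using $y_l^2=y_l$, write

$$
P_i=\sum_{T\subseteq[j-1]}P_{i,T}(u)\prod_{l\in T}y_l,
\qquad \deg P_{i,T}\le d-|T|.
$$

Consider the equations $P_{i,T}(u)=P_{i,T}(0)$ for $1\le|T|\le d-1$. There are at most $KD^{d-1}$ of them, each of degree at most $d-1$. So they have a nonzero Boolean solution. Let $U_j$ be its support.

After the final substitution, consider a monomial of degree at least two whose largest index is $j$. Its coefficient in $P_i$ is $P_{i,T}(1_{U_j})-P_{i,T}(0)$ for some nonempty $T\subseteq[j-1]$. This is zero by construction if $|T|<d$, and because $P_{i,T}$ is constant otherwise.

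(c) Put $D=\rho_1(r)$. Use (b) to make the $r$ polynomials linear in $y_1,\dots,y_D$, and then choose a nonzero common root $y$. This gives

$$
\rho_d(r)\le D\,\rho_{d-1}(rD^{d-1}).
$$

Induction on $d$ finishes the proof. ∎

**Proposition 6.** Let $F$ be a field containing an $m$-th root of unity $\zeta$, and let $d\ge2$. Suppose that on $\{0,1\}^n$

$$
\delta_0=\sum_{j=1}^K\zeta^{P_j}f_j,
$$

where $\deg P_j\le d$ and each $f_j$ is an arbitrary $F$-valued function of at most $n/2$ of the variables. Then $n<2K\rho_{d-1}(K^d)$.

*Proof.* Suppose not. We can then greedily choose disjoint sets $X_1,\dots,X_K$, each of size $\rho_{d-1}(K^d)$, such that $f_j$ ignores $X_j$. Apply Lemma 5(b). The identity becomes

$$
\delta_0(y)=\sum_{j=1}^K\zeta^{a_j+\sum_l b_{jl}y_l}\,\tilde f_j(y),
\qquad y\in\{0,1\}^K,
$$

where $\tilde f_j$ does not depend on $y_j$.

Multiply by $\prod_l(-\zeta^{-b_{ll}})^{y_l}$ and sum over $y$. The left side gives $1$. On the right, the $j$-th term vanishes when summed over $y_j$. This is a contradiction. ∎

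### 3.2 From programs to Proposition 6

Replacing $G$ by $G\times C_p$ for a prime $p\ne q$ if necessary, assume $N\ne1$. Let $m$ be the product of the primes dividing $|N|$. Let $F\supseteq\mathbb F_q$ contain a primitive $m$-th root of unity $\zeta$.

*Programs over $N$.* The group $N$ is the direct product of its Sylow subgroups $N_p$. Choose $d\ge2$ such that the augmentation ideal $I_p$ of each $\mathbb F_p[N_p]$ satisfies $I_p^{d+1}=0$.

In $\mathbb F_p[N_p]$, an instruction has the form $a+(b-a)x_i$ with $b-a\in I_p$. So every coefficient of a product of instructions is a polynomial of degree at most $d$ over $\mathbb F_p$. Multiply these polynomials by $m/p$. We conclude that the value of any program over $N$ is determined by at most $|N|$ polynomials of degree at most $d$ over $\mathbb Z_m$.

*Cutting the program.* Take a program of length $L$ for $\mathrm{AND}_n$, with $n\ge2e$. It reads every input, so $L\ge n$. After complementing the inputs, it has a value $h$ at $0$ that it takes nowhere else.

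Cut it into $k=O(L/n)$ consecutive segments of at most $n/(2e)$ instructions each. Let $g_1(x),\dots,g_k(x)$ be their values. Lemma 4 writes $\delta_0$ as a sum of at most $(k+1)^e$ terms $\Phi_T$.

Each $\Phi_T$ is a function of $(g_j(x))_{j\in T}$ and of $u\le(e+1)|N|$ polynomials of degree at most $d$ over $\mathbb Z_m$. Expand its dependence on these $u$ values in the characters of $\mathbb Z_m^u$, which is possible since $q\nmid m$. This writes $\Phi_T$ as a sum of $O(1)$ terms $\zeta^Pf$, where $\deg P\le d$ and $f$ depends only on $(g_j(x))_{j\in T}$. The segments in $T$ together read at most $n/2$ inputs.

Proposition 6 therefore applies with $K=O((L/n)^e)$. By Lemma 5(c), $n=O((L/n)^C)$ for a constant $C=C(G)$. Hence $L=\Omega(n^{1+1/C})$. ∎

**Corollary 7.** For every $q$-by-nilpotent $G$ there is $\eta>0$ such that satisfiability of programs of length $L$ over $G$ is decidable in deterministic time $2^{O(L^{1-\eta})}$.

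*Proof.* Take an accepted input of minimum weight $u$, and fix its zero coordinates. The restricted program computes $\mathrm{AND}_u$, so $u=O(L^{1/(1+\varepsilon)})$. Try all inputs up to this weight on the at most $L$ variables that are read. ∎

## 4. Proof of Theorem 2

Under CDH, a solvable equation has many solutions, and random sampling finds one. We replace this by a test that works however few solutions there are.

**Theorem 8.** Fix $M\ge2$ and a finite field $F$ containing a primitive $M$-th root of unity $\zeta$. The following problem is in RP. Given $c_1,\dots,c_s\in F$ and polynomials $P_1,\dots,P_s$ of degree at most two over $\mathbb Z_M$, decide whether

$$
f=\sum_{i=1}^sc_i\zeta^{P_i}
$$

is nonzero somewhere on $\mathbb Z_M^n$.

Over $\mathbb C$ one could compute $\sum_x|f(x)|^2$, but in $F$ there is no positivity. We instead use the stabilizer formalism [17], with scalars in $F$, to isolate one component of $f$. The main difficulty arises when $M$ is not squarefree.

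We use one external result [4]. For a fixed modulus $M'$ and a given integer polynomial $R$ of degree at most two, the Gauss sum $\sum_{z\in\mathbb Z_{M'}^k}e^{2\pi iR(z)/M'}$ can be computed exactly in polynomial time. Its value lies in $\mathbb Z[e^{2\pi i/M'}]$, so it can be mapped to any field with a primitive $M'$-th root of unity.

### 4.1 Weyl operators

If $M$ is odd, put $\xi=\zeta^{(M+1)/2}$. If $M$ is even, adjoin a square root $\xi$ of $\zeta$ to $F$. In both cases $\xi^2=\zeta$ and $\xi^{M^2}=1$. The order $M'\in\{M,2M\}$ of $\xi$ is invertible in $F$.

For an integer vector $v=(a,b)\in\mathbb Z^{2n}$, define an operator on functions $h:\mathbb Z_M^n\to F$ by

$$
(W_vh)(x)=\xi^{a\cdot b}\zeta^{b\cdot x}h(x+a).
$$

With $[v,v']=a\cdot b'-a'\cdot b$, direct calculation gives

$$
W_vW_{v'}=\xi^{[v,v']}W_{v+v'}=\zeta^{[v,v']}W_{v'}W_v,
\qquad W_v^M=1.
$$

Up to a scalar, $W_v$ depends only on the image of $v$ in $V=\mathbb Z_M^{2n}$. We fix lifts and regard $v$ as an element of $V$.

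The form $[\cdot,\cdot]$ is nondegenerate on $V$. Thus subgroups satisfy $|S||S^\perp|=|V|$, $S^{\perp\perp}=S$ and $(S\cap S')^\perp=S^\perp+S'^\perp$. Call $S$ *isotropic* if $S\subseteq S^\perp$, and *Lagrangian* if $S=S^\perp$.

For isotropic $S$, the operators $W_v$ with $v\in S$ are simultaneously diagonalizable. An *$S$-projector* is the projection onto one nonzero joint eigenspace along the others. It is a product, over generators $v$ of $S$, of operators

$$
R_{v,c}=\frac1M\sum_{t=0}^{M-1}\zeta^{-ct}W_{tv}.
$$

Put $g_i=\zeta^{P_i}$, and let $B_i$ be the Hessian of $P_i$. Then $W_{(a,b)}g_i$ is a scalar multiple of $\zeta^{(b+B_ia)\cdot x}g_i$. So $g_i$ is a joint eigenvector for the Lagrangian $L_i=\{(a,-B_ia)\}$. Define

$$
\lambda_i(h)=M^{-n}\sum_xh(x)g_i(x)^{-1}.
$$

Then $\lambda_i(g_i)=1$, and $\lambda_i(W_vg_i)=0$ for $v\notin L_i$.

We need four facts. In (B) and (C), $E$ is an $S$-projector.

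**(A) The joint eigenspaces of a Lagrangian $L$ are lines.**

Applying $W_u$ to a joint eigenspace multiplies its eigenvalue at $v$ by $\zeta^{[v,u]}$. As $u$ ranges over $V/L$, we obtain $M^n$ distinct eigenspaces in a space of dimension $M^n$.

**(B) $Eg_i\ne0$ if and only if $\lambda_i(Eg_i)\ne0$.**

Rescale each $W_v$ with $v\in S$ to an operator $U_v$ that fixes the range of $E$ pointwise. Then $v\mapsto U_v$ is a representation of $S$, and $E=|S|^{-1}\sum_{v\in S}U_v$.

Suppose $Eg_i\ne0$. For $v\in S\cap L_i$, the vector $U_vg_i$ is a multiple of $g_i$, and $EU_v=E$ forces $U_vg_i=g_i$. Hence $\lambda_i(Eg_i)=|S\cap L_i|/|S|\ne0$. The converse is clear.

**(C) If $Eg_i\ne0$, it is a joint eigenvector for the Lagrangian $L_i^S=S+(L_i\cap S^\perp)$.**

The operators $W_v$ with $v\in S^\perp$ commute with $E$, which gives the eigenvector claim. For every $i$, the modular law gives $(L_i^S)^\perp=S^\perp\cap(L_i+S)=L_i^S$.

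**(D) If $E$ is a product of polynomially many operators $R_{v,c}$, then $\lambda_i(Eg_j)$ is computable in polynomial time.**

Expand the definitions. The result is a known scalar times a sum of $\xi^{R(x,t)}$, where $R$ is a quadratic integer polynomial. The summand is $M$-periodic in every variable. Extending each range to $\mathbb Z_{M'}$ therefore multiplies the sum by a known unit and makes it a Gauss sum.

All subgroup operations below are linear algebra over $\mathbb Z_M$. For $v\in S^\perp$, facts (B) and (D) let us find every $c$ with $R_{v,c}Eg_i\ne0$. This supplies all the eigenvalues we need.

### 4.2 Proof of Theorem 8

The algorithm builds a random product $E'$ of operators $R_{v,c}$. It accepts if $\lambda_i(E'f)\ne0$ for some $i$, which it can check by (D). It rejects if a step below cannot be carried out. It never accepts when $f=0$, so assume $f\ne0$.

We maintain an isotropic subgroup $S$ and an $S$-projector $E$ with $Ef\ne0$. Initially $S=0$ and $E=1$.

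**Step 1: make the exponent of $S^\perp/S$ squarefree.** Let $k$ be this exponent, and suppose $p^2\mid k$ for a prime $p$. Put

$$
I=S+(k/p)S^\perp .
$$

This subgroup is isotropic. Indeed, for $u,u'\in S^\perp$ we have $ku\in S$, so

$$
[(k/p)u,(k/p)u']=[ku,(k/p^2)u']=0.
$$

For each $i$ with $Eg_i\ne0$, put $S_i=L_i^S\cap I$. This subgroup contains $S$. By (C), there is an $S_i$-projector $E_i$ fixing $Eg_i$, and it satisfies $E_iE=E_i$.

The $E_i$ commute, because all the $S_i$ lie in $I$. Hence $\prod_i(1-E_i)$ annihilates every $Eg_j$, and so annihilates $Ef$. If all $E_if$ were zero, this product would also fix the nonzero vector $Ef$. Therefore some $E_if$ is nonzero.

We claim that $k/p$ annihilates $S_i^\perp/S_i$. We have $S_i^\perp=L_i^S+I^\perp$, and we treat the two summands separately.

- Since $L_i^S\subseteq S^\perp$, we have $(k/p)L_i^S\subseteq L_i^S\cap I=S_i$.
- If $u\in I^\perp$, then $(k/p)u$ is orthogonal to $S^\perp$. So it lies in $S\subseteq S_i$.

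Choose $i$ at random and replace $(S,E)$ by $(S_i,E_i)$. After at most $\log_2M$ rounds the exponent is squarefree. With probability at least $s^{-\log_2M}$, we still have $Ef\ne0$.

**Step 2: isolate one component.** Let $L=L_1^S$. Since $L/S$ has squarefree exponent,

$$
L/S\cong\bigoplus_{p\mid M}\mathbb F_p^{n_p},\qquad n_p\le2n.
$$

Choose representatives $v_{p,l}$ of a basis of each summand. The $p$-th power of $W_{v_{p,l}}$ is scalar on the range of $E$. Divide $W_{v_{p,l}}$ by one of its eigenvalues on that range. This gives an operator $U_{p,l}$ with $U_{p,l}^p=1$ there.

By (A), the range of $E$ splits into lines. They are labelled by vectors $z=(z_p)_p\in\prod_p\mathbb F_p^{n_p}$, where $U_{p,l}$ acts on line $z$ by $\zeta^{(M/p)z_{p,l}}$. Let $Z\ne\emptyset$ be the set of labels at which $Ef$ has a nonzero component.

We can retain exactly the components satisfying any one affine equation $a\cdot z_p=c$. To do so, apply the corresponding eigenprojection of $\prod_lU_{p,l}^{a_l}$. This product is a scalar multiple of some $W_v$, so the eigenprojection is an operator $R_{v,c'}$.

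Now use Valiant–Vazirani isolation [16]. Let $\emptyset\ne Y\subseteq\mathbb F_p^{n_p}$, and impose $r$ uniformly random affine equations. The points of $Y$ survive pairwise independently, each with probability $p^{-r}$. For some $r\le n_p+1$, the number $\mu=|Y|p^{-r}$ lies in $(1/(2p),1/2]$. For this $r$, exactly one point survives with probability at least $\mu-\mu^2\ge1/(4p)$.

Guess $r$ at random. Do this for each prime $p$ in turn, taking $Y$ to be the projection of the surviving part of $Z$. With inverse-polynomial probability, exactly one label remains. The resulting operator $E'$ then satisfies $E'f=E_Lf\ne0$ for an $L$-projector $E_L$.

**Step 3: detect it.** Since $E_Lf\ne0$, some $E_Lg_i$ is nonzero. By (A), $E'f$ is a nonzero multiple of $E_Lg_i$. By (B), $\lambda_i(E'f)\ne0$, so the algorithm accepts.

Since $M$ is fixed, one run succeeds with inverse-polynomial probability. Polynomially many runs give an RP algorithm. ∎

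### 4.3 Equations and identities

*Proof of Theorem 2(1).* Suppose $\gamma_3(G)$ is a $q$-group. Then $G=Q\rtimes N$ as in Section 2, and $N$ has class at most two. Let $w$ have length $L$. Write its variables as $x_i=u_iy_i$, with $u_i\in Q$ and $y_i\in N$.

Apply Lemma 4 to the letters of $w$. The projected prefixes do not involve the $u_i$. So the indicator of $w=1$ is a sum of terms that each depend on at most $e$ of the $u_i$.

Take a solution for which $A=\{i:u_i\ne1\}$ is minimal. Keep the $y_i$ fixed, and form the alternating sum of the indicator over all ways of replacing some of the $u_i$, $i\in A$, by $1$. By minimality this sum is $\pm1$. If $|A|>e$, every term contributes $0$. Hence $|A|\le e$. We may therefore try polynomially many choices of $(u_i)$ and treat them as constants. If $N=1$, we are done.

Otherwise put $M=|N|$ and list $N=\{h_1,\dots,h_M\}$. Parametrize the remaining variables by

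$$
y_i=h_1^{\alpha_{i1}}\cdots h_M^{\alpha_{iM}},\qquad \alpha_{il}\in\mathbb Z_M.
$$

In class two, commutators are central and $[h^\alpha,h'^\beta]=[h,h']^{\alpha\beta}$. Sorting the factors therefore writes each projected prefix of $w$ as

$$
\prod_lh_l^{\ell_l(\alpha)}\prod_{l<l'}[h_{l'},h_l]^{\kappa_{ll'}(\alpha)}.
$$

Here the $\ell_l$ are affine, the $\kappa_{ll'}$ have degree at most two, and all are computable in polynomial time. The value of each letter is determined by at most $M$ coordinates of $\alpha$.

Thus each of the $O(L^e)$ terms in Lemma 4 is an explicit function of $O(1)$ quadratic polynomials modulo $M$. Expand it in characters over a fixed extension of $\mathbb F_q$, which is possible since $q\nmid M$. This writes the indicator of $w=1$ as a linear combination of $O(L^e)$ quadratic phases. Apply Theorem 8. ∎

*Proof of Theorem 2(2).* For each prime $q$ dividing $|G|$, let $K_q$ be the product of the Sylow subgroups of $\gamma_3(G)$ for the primes other than $q$. The $K_q$ are normal in $G$ and intersect trivially. So $w=1$ is an identity in $G$ exactly when its image is an identity in every $G/K_q$.

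The group $\gamma_3(G/K_q)$ is a $q$-group. The identity fails in $G/K_q$ exactly when $wg^{-1}=1$ is solvable there for some $g\ne1$. Apply part (1). ∎

**Corollary 9.** Assume the randomized Exponential Time Hypothesis. Let all Sylow subgroups of $G$ have class at most two. Then $\mathrm{PolEqv}(G)\in\mathrm{coRP}$ if and only if $G$ has a nilpotent normal subgroup with nilpotent quotient.

*Proof.* Such a quotient has class at most two. So $\gamma_3(G)$ is nilpotent, and Theorem 2 applies.

The converse is known. For nonsolvable $G$ the problem is coNP-complete [9]. For solvable $G$ of Fitting length at least three, 3-SAT reduces to its complement in subexponential time [10]. ∎

## 5. Proof of Theorem 3

Let $s$ be the number of middle gates. Substitute a single variable $y_l$ for all inputs in block $l$. We claim that each gate polynomial $P$ then depends on at most $\log_2s$ of the $y_l$.

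The stabilizer $H\le C_B^r$ of $P$ has index at most $s$. Call block $l$ *full* if $H$ projects onto the $l$-th factor. If $t$ blocks are not full, then $H$ has index at least $2^t$. So $t\le\log_2s$.

Suppose a monomial of $P$ meets a full block in a set of $j$ variables, where $1\le j\le d$. The rotations preserving this set act freely on it, so their number divides $j$. The size of the orbit of the set is therefore a multiple of $B/j$, and hence of $m$.

The $H$-orbit of the monomial maps equivariantly onto the orbit of this set, so its size is also a multiple of $m$. All its members have the same coefficient in $P$ and meet the same blocks. After the substitution they sum to $0$ modulo $m$. This proves the claim.

Let $\sigma(y)\in\mathbb F_q$ be the sum entering the output gate. By the claim, $\sigma$ has degree at most $\log_2s$. The circuit accepts only the all-ones input, so

$$
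\mathrm{AND}_r(y)=1-\bigl(\sigma(y)-\sigma(1,\dots,1)\bigr)^{q-1}.
$$

Comparing degrees of the multilinear representations gives $r\le(q-1)\log_2s$. ∎

For a fully symmetric circuit with $B\nmid n$, first fix the leftover inputs to $1$.

The block size in Theorem 3 depends on $d$. An exponential bound with one block size $B$ for all $d$ would imply CDH in full. Indeed, replacing each input of an arbitrary circuit by the AND of $B$ new inputs gives invariant gate polynomials of degree at most $dB$. For unrestricted circuits and programs, even a superpolynomial lower bound remains open.
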